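\documentclass[11pt]{article}
\usepackage{amsmath}
\title{\bf On the dipole form and the nonlinear extension of the BFKL equation with massive gluons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\def\noi{\noindent}
\def\tr{\mathop{\rm tr}}
\def\re{\mathop{\rm Re}}
\def\ab{\bar\alpha}
\def\e{\epsilon}
\begin{document}
\maketitle

\noi{\bf Abstract.}
The nonlinear rapidity evolution of Wilson lines is derived, in the leading log approximation, for a gauge theory with an arbitrary Higgs sector. It differs from the JIMWLK equation with a Yukawa cutoff by the emission of longitudinal bosons. For $SU(N)$ its linear limit is a dipole equation of the Nikolaev-Zakharov-Zoller type, exactly equivalent to the massive BFKL equation at every momentum transfer. It is proved that regular solutions of the linear equation grow no faster than the massless pomeron at any $t\le0$, and that those of the nonlinear equation obey the Froissart bound at any finite $N$.
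\vspace{0.5cm}

{\bf 1. Introduction.}
Nikolaev, Zakharov and Zoller (NZZ) gave the gluon a mass $m$ by screening its field in the equation for the dipole cross-section [1]. In the original BFKL equation the mass comes from the Higgs mechanism [2]. Braun [3] transformed the latter to the coordinate space and found the NZZ kernel together with further terms, which vanish with $m$. His result covers the linear equation, the forward direction and the group $SU(2)$. It does not say what process the extra terms describe.

The massive linear equation has been studied further since then. Levin, Lipatov and Siddikov [4] gave its kernel for $SU(N)$ and found that at $t=0$ the intercept keeps its massless value, the key inequality being checked numerically. Bartels, Lipatov and Peters [5] treated the electroweak theory. Gotsman and Levin [6] wrote a coordinate space equation for the Higgs model with the kernel $2K_1^2+K_0^2$, read off from the gluon trajectory, and estimated from it the growth of the black disc. Their equation has neither the interference terms nor the single quark amplitude that appear below.

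Multiple scattering is described by the Balitsky-Kovchegov (BK) and JIMWLK equations [7,8]. They were derived for massless gluons and violate the Froissart bound [9]. In applications the kernel is screened by hand, just as by NZZ [10]. The restoration of the bound has been supported by approximate arguments and numerical solutions [6,11]. We know of no derivation of the nonlinear equation in a spontaneously broken theory.

In this note we derive that equation, Eq.~(5), and check it against the electroweak trajectories of [5]. For $SU(N)$ we obtain from it the nonlinear dipole equation (13), and then the exact dipole form (15) of the massive BFKL equation for all $N$ and $t$. Braun's equation is the case $N=2$, $t=0$ of the latter. We then prove the bounds (23) and (29).

Section 2 is a fixed coupling, leading log calculation at the usual level of light-cone perturbation theory. The later sections draw exact consequences from it. The two bounds apply to all solutions with a stated regularity; we do not prove the existence of such solutions.
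\vspace{0.5cm}

{\bf 2. Emission of a soft boson in the broken theory.}
We follow the wave function method used for massless gluons [12]. Take a compact gauge group and a multiplet $\phi=v+\chi$ of real scalars with the vacuum value $v$. The generators $\theta^a$ are real antisymmetric matrices which include the coupling constants, and $[\theta^a,\theta^b]=f^{abc}\theta^c$. We choose them so that
\[(\theta^av)\cdot(\theta^bv)=M_a^2\delta^{ab}.\]
Let the projectile have a large momentum $p^+$, conjugate to $x^-$. In the gauge $A_-=0$, with $A=A^a\theta^a$, the Lagrangian is
\begin{align*}
{\cal L}={}&\tfrac12(\partial_-A_+)^2+\partial_-A_i\cdot(\partial_+A_i-\partial_iA_++[A_+,A_i])\\
&+\partial_-\chi\cdot(\partial_+\chi+A_+\phi)-\tfrac14F_{ij}^2-\tfrac12(\partial_i\phi+A_i\phi)^2-V(\phi).\tag{1}
\end{align*}
The field $A_+$ is not dynamical. It couples to $\partial_-\Gamma^a-J^a$, where $J^a$ is the bilinear charge density, including that of any fermions. Its elimination leaves
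\[
-\tfrac12(\Gamma^a-\partial_-^{-1}J^a)^2,\qquad\Gamma^a=\partial_iA_i^a+(\theta^av)\cdot\chi.\tag{2}
\]
The mixing of $A_i$ and $\chi$ in (2) cancels the mixing in $(\partial_i\phi+A_i\phi)^2$. The free quanta are therefore of three kinds. There are two transverse polarizations of mass $M_a$. There is the scalar along $\theta^av$, which gets the same mass from (2) and is the longitudinal polarization. The remaining scalars are the Higgs bosons.

A quantum with $k^+\ll p^+$ couples to a fast charge through $\Gamma^a\partial_-^{-1}J^a$. The other vertices lack the factor $1/k^+$ and give no logarithm. Up to phases, this vertex is $k_i/k^+$ for a transverse boson and $\theta^av/k^+$ for a scalar. The energy denominator is $(k^2+M_a^2)/2k^+$. Since the square of the vertex is $(k^2+M_a^2)/(k^+)^2$, the second order energy shift cancels the instantaneous term in (2), as in the massless theory.

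The phase space is $dk^+d^2k/2k^+(2\pi)^3$. So a fast particle at the transverse point $x$ emits a quantum at $z$, in the rapidity interval $dY$, with the amplitude $(dY/\pi)^{1/2}\Psi^a(z-x)$ times its own generator $\theta^a$, where
\[
\Psi^a(z)=\big(e^a\,\partial_iG_a(z),\;-G_a(z)\,\theta^av\big),\qquad G_a(z)=K_0(M_a|z|)/2\pi.\tag{3}
\]
Here $e^a$ is the unit vector of the adjoint representation. The second component is the soft limit of the longitudinal emission known from electroweak splitting functions [13].

The target is a field $A_+={\cal A}$, concentrated at $x^+=0$ and independent of $x^-$. Scalar exchange with it is suppressed by a power of the energy. Shift $A_+$ by ${\cal A}$ in (1). The new terms linear in $A_i$ and $\chi$ are total $x^-$ derivatives, and the others replace $\partial_+$ by $\partial_++{\cal A}$. Thus a quantum crossing the target at $z$ is multiplied by the Wilson line $U_z$. The line is adjoint for $A_i$, but for $\chi$ it is in the representation of $\phi$. Emission, scattering and absorption together give
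\begin{align*}
\Pi^{ab}_{xy}(U_z)={}&\Psi^a(z-x)\cdot U_z\Psi^b(z-y)\\
={}&\nabla G_a(z-x)\cdot\nabla G_b(z-y)\,U_z^{ab}\\
&+G_a(z-x)G_b(z-y)\,(\theta^av)\cdot U_z(\theta^bv),\tag{4}
\end{align*}
with $U\theta^bU^{-1}=\theta^aU^{ab}$. The virtual corrections follow from the normalization of the incoming and outgoing states. Each is minus one half of the emission probability.

Let $L^a_x$ and $R^a_x$ be the derivatives which replace $U_x$ by $\theta^aU_x$ and by $U_x\theta^a$. For any product $O$ of Wilson lines we obtain
\[
\partial_Y\langle O\rangle=\int\frac{d^2z}{2\pi}\sum_{x,y}\Big\langle\big[\Pi^{ab}_{xy}(1)(L_x^aL_y^b+R_x^aR_y^b)-2\Pi^{ab}_{xy}(U_z)L_x^aR_y^b\big]O\Big\rangle.\tag{5}
\]
The sum runs over the positions of the lines, and the derivatives act on $O$ only. This is the evolution equation of the broken theory. For $v=0$ it is the JIMWLK equation.

Since $U_z$ acts on $\Psi$ orthogonally, (5) has a Langevin form like that of [14]. With a unit white noise $\xi(z)$, one step is $U_x\to e^{\alpha_L}U_xe^{-\alpha_R}$, where
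\[
\alpha_L^a=\sqrt{dY/\pi}\int d^2z\,\xi(z)\cdot\Psi^a(z-x),\qquad
\alpha_R^a=\sqrt{dY/\pi}\int d^2z\,\xi(z)\cdot U_z\Psi^a(z-x).
\]
Expansion to second order returns (5). So $\langle\ \rangle$ remains an average with a positive weight.
\vspace{0.5cm}

{\bf 3. The Regge trajectories.}
As a first test we put $U=1+W^a\theta^a$ and keep the linear terms, as was done for massless gluons in [15]. We then have $U^{ab}=\delta^{ab}-f^{abc}W^c$.

The quantity $X^{acb}=(\theta^av)\cdot\theta^c\theta^bv$ is antisymmetric in $a,b$ and obeys $X^{acb}-X^{abc}=-f^{abc}M_a^2$. The three cyclic versions of this relation give
\[
X^{acb}=-\tfrac12f^{abc}(M_a^2+M_b^2-M_c^2).\tag{6}
\]
Eq.~(5) for a single line becomes
\begin{align*}
\partial_YW_x^e=\sum_{abc}f^{abe}f^{abc}\int\frac{d^2z}{2\pi}\Big\{&\big[\nabla G_a\cdot\nabla G_b+\tfrac12(M_a^2+M_b^2-M_c^2)G_aG_b\big]W_z^c\\
&-\tfrac12\big[\Pi^{aa}_{xx}(1)+\Pi^{bb}_{xx}(1)\big]W_x^c\Big\}.\tag{7}
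\end{align*}
We pass to the momentum space and write $\e_a(l)=l^2+M_a^2$. For $l+l'=k$,
\[
M_a^2+M_b^2-M_c^2-2l\cdot l'=\e_a(l)+\e_b(l')-\e_c(k).\tag{8}
\]
The first two terms on the right cancel the second line of (7). The shift of $l$ needed for this is allowed, since the separate terms diverge only logarithmically. What remains is
\begin{gather*}
\partial_YW^e(k)=-\tfrac12\sum_{abc}f^{abe}f^{abc}\beta_{ab}(k)\,\e_c(k)W^c(k),\tag{9}\\
\beta_{ab}(k)=\int\frac{d^2l}{(2\pi)^3\e_a(l)\e_b(k-l)}.
\end{gather*}

In the electroweak theory this gives for the charged bosons the trajectory $-g^2(k^2+M_W^2)(c_w^2\beta_{WZ}+s_w^2\beta_{W\gamma})$. In the neutral sector it gives $\partial_YW=-g^2\beta_{WW}P(k^2+M^2)W$, where $M^2$ is the mass matrix, $P$ projects on $W_3$, and $PM^2P=M_W^2P$. For a target source $j$ the solution is
\[
W=(k^2+M^2)^{-1}j+\frac{e^{\omega_nY}-1}{k^2+M_W^2}\,Pj,\qquad\omega_n=-g^2(k^2+M_W^2)\beta_{WW}.\tag{10}
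\]
It describes elementary $Z$ and $\gamma$ exchange plus a Regge pole on which neither of them lies. These are Eqs.~(43) and (57) of [5], found there from unitarity.
\vspace{0.5cm}

{\bf 4. The nonlinear equation for a dipole.}
From now on the group is $SU(N)$, $N\ge2$, and $\theta^a=igt^a$. The scalars form a complex $N\times N$ matrix, $\phi\to U\phi$, with $v$ proportional to the unit matrix. All gluons then have the same mass $m$, and the Higgs bosons are singlets or adjoints, as in [4]. For $N=2$ a single doublet gives the same formulas. We put $m=1$, $\ab=\alpha_sN/\pi$, $\tau=\ab Y$ and
\[
D_x=K_0(|z-x|),\qquad E_x=\frac{z-x}{|z-x|}K_1(|z-x|),\qquad S_{xy}=\frac1N\tr U_xU_y^\dagger.\tag{11}
\]
The point $y=\infty$ is allowed, with $U_\infty=1$ and $D_\infty=E_\infty=0$. Thus $S_{x\infty}$ describes a single quark.

The scalar matrix in (4) is now $V^{ab}=\tr(t^aUt^b)+\tr(t^bU^\dagger t^a)$. Put $h=1-(U+U^\dagger)/2$, which is a nonnegative matrix. The Fierz identity $2t^a\tr(t^aX)=X-\tr X/N$ gives, for any matrix $X$,
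\begin{align*}
2U^{ab}t^aXt^b-2C_FX={}&U\tr(U^\dagger X)-NX,\\
2V^{ab}t^aXt^b-2C_FX={}&\tfrac12\big[U\tr X+\tr(U^\dagger X)\big]-NX\\
&+\frac1N\Big(hX+Xh-X\frac{\tr h}{N}\Big).\tag{12}
\end{align*}
Apply (5) to $S_{xy}$. The four choices of emitting and absorbing line have the same colour structure, namely (12) with $X=U_x$ traced with $U_y^\dagger$. The sign is negative when the two lines differ. The kernels therefore combine into squares:
\begin{align*}
\partial_\tau\langle S_{xy}\rangle=\int\frac{d^2z}{2\pi}\Big\langle&(E_x-E_y)^2\,(S_{xz}S_{zy}-S_{xy})\\
&+(D_x-D_y)^2\Big[\frac{S_{x\infty}S_{zy}+S_{xz}S_{\infty y}}2-S_{xy}+\frac{\Delta}{N^2}\Big]\Big\rangle,\tag{13}
\end{align*}
where
\[
\Delta=\frac1N\tr\big[h_z(U_xU_y^\dagger+U_y^\dagger U_x-S_{xy})\big].\tag{14}
\]
This holds at finite $N$ and includes the case $y=\infty$. At large $N$ the term $\Delta$ drops out and the averages factorize. One is left with a closed system for the dipole and the single quark, which replaces the BK equation.
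\vspace{0.5cm}

{\bf 5. Equivalence with the BFKL equation at all $t$.}
Let $n_{xy}=1-\re\langle S_{xy}\rangle$, $n_x=n_{x\infty}$, $n_\infty=0$ and $\eta=1/N^2$. To second order in the target field the imaginary parts of $S$ vanish and $\langle\Delta\rangle=n_z$. Then (13) closes for every $N$:
\begin{align*}
\partial_\tau n_{xy}=\int\frac{d^2z}{2\pi}\Big\{&(E_x-E_y)^2(n_{xz}+n_{zy}-n_{xy})\\
&+(D_x-D_y)^2\Big[\frac{n_{xz}+n_{zy}+n_x+n_y}2-n_{xy}-\eta\,n_z\Big]\Big\}.\tag{15}
\end{align*}
We now show, without using Section 2, that (15) is the massive BFKL equation.

The two-gluon correlator is $C_{xy}=(n_x+n_y-n_{xy})/2$. This relation is invertible: $n_x=C_{xx}$ and $n_{xy}=C_{xx}+C_{yy}-2C_{xy}$. Substitution in (15) gives
\begin{align*}
\partial_\tau C_{xy}=\int\frac{d^2z}{2\pi}\Big\{&2E_x\cdot E_y\,(C_{zz}-C_{xz}-C_{zy}+C_{xy})\\
&+D_xD_y\,\big[(1-\eta)C_{zz}-C_{xz}-C_{zy}+2C_{xy}\big]\\
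&+(E_x^2+\tfrac12D_x^2)C_{zy}-(E_x^2+D_x^2)C_{xy}\\
&+(E_y^2+\tfrac12D_y^2)C_{xz}-(E_y^2+D_y^2)C_{xy}\Big\}.\tag{16}
\end{align*}
Take $C_{xy}=e^{ik_1x+ik_2y}$, put $\e(k)=k^2+1$, and use
\[
(E_x,D_x)=\int\frac{d^2l}{2\pi}\,\frac{(il,1)}{\e(l)}\,e^{il(x-z)}.
\]
The first two lines of (16) give $\int(d^2q_1/2\pi)\,{\cal K}\,e^{iq_1x+iq_2y}$, where $q_1+q_2=k_1+k_2=q$ and $t=-q^2$. With $l=q_1-k_1$, the terms with $C_{xy}$, $C_{xz}$, $C_{zy}$ and $C_{zz}$ contribute, in this order,
\[
{\cal K}=\frac2{\e(l)}+\frac{2l\cdot q_2-1}{\e(l)\e(q_2)}-\frac{2l\cdot q_1+1}{\e(l)\e(q_1)}+\frac{1-\eta-2q_1\cdot q_2}{\e(q_1)\e(q_2)}.\tag{17}
\]
The numerators obey
\begin{gather*}
2l\cdot q_2-1=\e(k_2)-\e(q_2)-\e(l),\qquad-2l\cdot q_1-1=\e(k_1)-\e(q_1)-\e(l),\\
1-2q_1\cdot q_2=\e(q_1)+\e(q_2)-q^2-1.
\end{gather*}
All terms with a single denominator cancel, and
\[
{\cal K}=\frac1{\e(l)}\Big[\frac{\e(k_1)}{\e(q_1)}+\frac{\e(k_2)}{\e(q_2)}\Big]-\frac{q^2+1+\eta}{\e(q_1)\e(q_2)}.\tag{18}
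\]
The last two lines of (16) are integrals of the type (7). They multiply the plane wave by $-[T(k_1)+T(k_2)]/2$, where
\[
T(k)=\int\frac{d^2l}{2\pi}\frac{\e(k)}{\e(l)\e(k-l)}=\frac{k^2+1}{k\sqrt{k^2+4}}\ln\frac{\sqrt{k^2+4}+k}{\sqrt{k^2+4}-k}.\tag{19}
\]
After amputation of the two propagators, (18) is the nonforward kernel of the Higgs model, Eq.~(2.7) of [4], with its coefficient $1+\eta=(N^2+1)/N^2$. The function $-\ab T/2$ is the gluon trajectory. Hence (15) and the massive BFKL equation are equivalent for all $N$ and $t$.
\vspace{0.5cm}

{\bf 6. The intercept at $t\le0$.}
The dipole kernels are positive, so that a single forward trial function controls all momentum transfers. The use of a positive trial function is taken from [4]. Our choice of it allows an elementary proof.

Write $r=|x-y|$ and $\hat r_{xy}=\min(r,1)$, with $\hat r_{x\infty}=1$. Let $\varphi(k)=1/(4\pi k\e(k))$. The correlator $C_{xy}=\int d^2k\,\varphi\,e^{ik(x-y)}$ corresponds to the amplitudes
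\begin{gather*}
w_{xy}=2\int d^2k\,\varphi\,[1-\cos k(x-y)]=\int_0^{\pi/2}\big(1-e^{-r\sin\vartheta}\big)d\vartheta,\\
w_{x\infty}=\int d^2k\,\varphi=\frac\pi4.\tag{20}
\end{gather*}
The function $w$ is Lipschitz and lies between two positive multiples of $\hat r$.

Let ${\cal H}_+$ be the operator on the right of (15) with $\eta$ replaced by $-\eta$. All its terms except those with $-n_{xy}$ have positive coefficients. Section 5 is valid for any $\eta$. So by (18) at $q=0$, ${\cal H}_+$ multiplies $\varphi(k)$ by
\[
I(k)-T(k)-(1-\eta)\frac{\pi k}{2\e(k)},\qquad I(k)=\int\frac{k\,d^2p}{\pi p\,\e(k-p)}.\tag{21}
\]
With a Feynman parameter $u$ and $\rho=uk^2/(1+uk^2)$,
\[
I=\int_0^1\frac{\sqrt\rho\,du}{u\sqrt{1-u}}=\int_0^1\frac{du}u\Big[\sqrt\rho\,\Big(\frac1{\sqrt{1-u}}-1\Big)+(\sqrt\rho-\rho)+\rho\Big].
\]
The first term is at most $2\ln2$, since $\rho\le1$. In the second, $du/u=d\rho/\rho(1-\rho)$, so that it is at most $\int_0^1d\rho/(\sqrt\rho+\rho)=2\ln2$. The third equals $\ln\e(k)$.

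In (19) we have $k\sqrt{k^2+4}\le k^2+2$, and the argument of the logarithm is at least $\e(k)$. Therefore
\[
I-T\le4\ln2+\frac{\ln(1+k^2)}{k^2+2}\le4\ln2+\frac k{\e(k)}.
\]
Since $(1-\eta)\pi/2\ge3\pi/8>1$, the expression (21) does not exceed $4\ln2$. The weights $1-\cos k(x-y)$ and $1$ in (20) are nonnegative. Hence, for finite and infinite $y$,
\[
{\cal H}_+w\le(4\ln2)\,w.\tag{22}
\]

Now let $n$ be a possibly complex solution of (15) which vanishes at $x=y$. Assume that it is bounded and Lipschitz in the coordinates, uniformly on finite intervals of $\tau$. Let $|n|\le n_0w$ at $\tau=0$.

Remove from the first term of (15) the discs of radius $\delta\hat r_{xy}$ around $x$ and $y$. Let $d=\min(|z-x|,|z-y|)$. In the discs the kernel is at most $4/d^2$ and the bracket is $O(d)$. So the removal costs $O(\delta)w$, both for $n$ and for $w$, and
\[\partial_\tau n=(B-\gamma)n+O(\delta)w.\]
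Here $\gamma_{xy}$ is the coefficient of $-n_{xy}$. It is bounded for fixed $\delta$ (for small $r$ see the estimate after Eq.~(27)). Moreover $|Bn|\le B_+|n|$, where $B_+$ is the corresponding positive part of ${\cal H}_+$. By (22), $(B_+-\gamma)w\le(4\ln2+O(\delta))w$.

The iteration series in $B$ converges in the norm $\sup|n|/w$, and is majorized term by term by the series in $B_+$. This gives $|n|\le(n_0+O(\delta))e^{(4\ln2+O(\delta))\tau}w$. Letting $\delta\to0$ we find
\[
|n_{xy}(Y)|\le n_0\,w_{xy}\exp(4\ab Y\ln2).\tag{23}
\]
The dependence on $b=(x+y)/2$ was arbitrary and may be taken as $e^{iqb}$. So at no $t\le0$ does the partial wave have a singularity to the right of the massless value $j=1+4\ab\ln2$.
\vspace{0.5cm}

{\bf 7. The Froissart bound.}
We return to the full equation (13) at finite $N$. It is not closed, but it implies a closed inequality.

Consider any family of probability distributions of the field $U$ which satisfies (13). Assume that $n_{xy}=O(|x-y|)$, uniformly on finite intervals of $\tau$. This is weaker than the usual colour transparency. Let the target be localized: for some $0<\mu<2$ and all $x,y$, including $y=\infty$,
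\[
n_{xy}(0)\le n_0\,\hat r_{xy}\max(e^{-\mu|x|},e^{-\mu|y|}).\tag{24}
\]

Before averaging put $\nu_{xy}=1-\re S_{xy}$ and $\nu_x=\nu_{x\infty}$. In the scalar product $\tr(XZ^\dagger)/N$, the quantity $2\nu_{xy}$ is the squared norm of $U_x-U_y$. Thus $0\le\nu\le2$ and $\nu_{xz}\le2\nu_x+2\nu_z$.

The scalar product of $U_x-S_{xz}U_z$ with $U_y-S_{yz}U_z$ is $S_{xy}-S_{xz}S_{zy}$. The squared norm of the first matrix is $1-|S_{xz}|^2\le2\nu_{xz}$, and similarly for the second. The Schwarz inequality gives
\[
|S_{xz}S_{zy}-S_{xy}|\le2\sqrt{\nu_{xz}\nu_{zy}}.\tag{25}
\]

For the longitudinal term we use $({\rm Im}\,S)^2\le2\nu$. It implies $1-\re SS'\le2(\nu+\nu')$ for any two dipoles. Also $|\Delta|\le3\nu_z$, because $h_z\ge0$ and $\tr h_z=N\nu_z$. So minus the real part of the square bracket in (13) is at most
\[\nu_x+\nu_y+\nu_{xz}+\nu_{zy}+3\eta\nu_z\le3\nu_x+3\nu_y+5\nu_z.\]
We average and apply the Schwarz inequality once more:
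\[
\partial_\tau n_{xy}\le\int\frac{d^2z}{2\pi}\Big[2(E_x-E_y)^2\sqrt{n_{xz}n_{zy}}+(D_x-D_y)^2(3n_x+3n_y+5n_z)\Big].\tag{26}
\]
The right side is increasing in $n$, homogeneous of the first degree, and independent of $N$.

Take $F(x)=\exp(-\mu\min(|x|,\ell))$ for finite $x$ and $F(\infty)=0$. Let $Q(\tau)$ be the supremum over $x,y$ of the ratio of $n_{xy}$ to $\hat r_{xy}\max(F(x),F(y))$. For finite $\ell$ it is locally bounded by our assumption, and $Q(0)\le n_0$. With $d$ as in Section 6 we have $F(z)\le e^{\mu d}\max(F(x),F(y))$. Integrating (26) we obtain $Q(\tau)\le n_0+\lambda\int_0^\tau Q$, where
\[
\lambda=\sup_{x,y}\frac1{\hat r_{xy}}\int\frac{d^2z}{2\pi}\,e^{\mu d}\Big[2(E_x-E_y)^2\sqrt{\hat r_{xz}\hat r_{zy}}+11(D_x-D_y)^2\Big].\tag{27}
\]

It remains to see that $\lambda$ is finite. For $r\ge1$, including $y=\infty$, we use $(E_x-E_y)^2\le2E_x^2+2E_y^2$ and the same for $D$. The integral is then bounded by a multiple of
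\[\int d^2z\,e^{\mu|z|}\big[\sqrt{|z|}\,K_1^2(|z|)+K_0^2(|z|)\big],\]
which converges for $\mu<2$.

For $r<1$ we split the plane at $d=2r$. Where $d<2r$, the integrand is $O(r^{1/2}d^{-3/2}+1+\ln^2d)$ and contributes $O(r)$. Where $d\ge2r$, the distance from $z$ to the segment $xy$ is at least $\max(3d/4,\,d-1/2)$. The mean value theorem then gives
\[
|E_x-E_y|=O\big(rd^{-2}(1+d)^2e^{-d}\big),\qquad|D_x-D_y|=O\big(rd^{-1}(1+d)e^{-d}\big).
\]
Since $\hat r_{xz}\hat r_{zy}\le3d^2/2$, the integrand is $O(r^2d^{-3}(1+d)^4e^{-(2-\mu)d})$. It again contributes $O(r)$. So $\lambda$ is finite and depends only on $\mu$.

Gronwall's lemma gives $Q\le n_0e^{\lambda\tau}$ for every $\ell$. Letting $\ell\to\infty$,
\[
n_{xy}(Y)\le n_0\,e^{\lambda\ab Y}\,\hat r_{xy}\max(e^{-\mu|x|},e^{-\mu|y|}).\tag{28}
\]
At fixed $r$ we use $n\le2$ for $|b|<\lambda\ab Y/\mu$ and (28) outside. Restoring the mass, we get for the total dipole cross-section
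\[
\sigma(r,Y)=2\int d^2b\,n_{xy}\le4\pi\Big(\frac{\lambda\ab}{\mu m}\Big)^2Y^2+O(Y).\tag{29}
\]
This is the Froissart bound. No large $N$ limit, factorization or Gaussian approximation has been used. With the $D$ term omitted, the same proof covers the screened fixed coupling JIMWLK equation of [10]. The constant is not optimal, and we do not prove that the bound is saturated.
\vspace{0.5cm}

{\bf 8. Comparison with the NZZ equation.}
Integration of (15) over $b$ gives the forward equations for $\sigma(r)$ and the quark cross-section $\sigma_q=2\int d^2x\,n_x$. Put $r_1=|z-x|$ and $r_2=|z-y|$, and use $\int d^2z\,(D_x-D_y)^2=2\pi[1-rK_1(r)]$. Then
\begin{align*}
\partial_\tau\sigma(r)={}&\int\frac{d^2z}{2\pi}(E_x-E_y)^2[\sigma(r_1)+\sigma(r_2)-\sigma(r)]\\
&+\int\frac{d^2z}{4\pi}(D_x-D_y)^2[\sigma(r_1)+\sigma(r_2)-2\sigma(r)]\\
&+(1-\eta)[1-rK_1(r)]\,\sigma_q,\tag{30}\\
\partial_\tau\sigma_q={}&\int\frac{d^2r}{2\pi}\big[K_1^2(r)+\tfrac12K_0^2(r)\big]\sigma(r)-\tfrac12\eta\,\sigma_q.\tag{31}
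\end{align*}
The first line of (30) is the NZZ equation. For $N=2$, Eqs.~(30) and (31) reproduce Eqs.~(29) and (30) of [3], with $\sigma\propto-\tilde\phi$ and $\sigma_q\propto\phi(r=0)/2$. Two misprints there have to be corrected. A factor $\pi$ is missing in the coefficients of $\phi(r=0)$ from Eq.~(28) on, and the vector $r_2$ in the $K_1$ term should be reversed.

The origin of Braun's extra terms is now clear. The NZZ equation keeps the two transverse polarizations and omits the longitudinal one. The latter scatters as a member of the Higgs multiplet, and not in the adjoint representation. This accounts for the factor $1/2$ in the second line of (30) and for the appearance of $\sigma_q$.

The omission also destroys reggeization. Without the $D$ terms, the calculation of Section 3 gives the trajectory
\[\frac{\ab}2\Big[1-\frac{k^2+2}{k^2+1}\,T(k)\Big].\]
At $t=m^2$, that is $k^2=-1$, this equals $(\ab/2)(1-\pi/3\sqrt3)$ instead of zero, so the gluon does not lie on it. The same holds for the screened JIMWLK equation. The $D$ term in (13) repairs this at the cost of one extra component of the noise in the Langevin equation.
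\vspace{0.5cm}

{\bf References.}

\noi 1. N.N.Nikolaev, B.G.Zakharov and V.R.Zoller, Phys. Lett. {\bf B328} (1994) 486; hep-th/9401052\\
2. V.S.Fadin, E.A.Kuraev and L.N.Lipatov, Phys. Lett. {\bf 60B} (1975) 50; E.A.Kuraev, L.N.Lipatov and V.S.Fadin, Sov. Phys. JETP {\bf 45} (1977) 199\\
3. M.A.Braun, {\it On the Nikolaev-Zakharov-Zoller form for the BFKL pomeron}, preprint US-FT/19-94 (1994)\\
4. E.Levin, L.Lipatov and M.Siddikov, arXiv:1401.4671\\
5. J.Bartels, L.N.Lipatov and K.Peters, hep-ph/0610303\\
6. E.Gotsman and E.Levin, arXiv:2009.12218\\
7. I.Balitsky, Nucl. Phys. {\bf B463} (1996) 99; Yu.V.Kovchegov, Phys. Rev. {\bf D60} (1999) 034008\\
8. J.Jalilian-Marian, A.Kovner, A.Leonidov and H.Weigert, Phys. Rev. {\bf D59} (1999) 014014; E.Iancu, A.Leonidov and L.McLerran, Nucl. Phys. {\bf A692} (2001) 583; H.Weigert, Nucl. Phys. {\bf A703} (2002) 823\\
9. A.Kovner and U.A.Wiedemann, hep-ph/0207335\\
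10. S.Schlichting and B.Schenke, arXiv:1407.8458; H.M\"antysaari and B.Schenke, arXiv:1806.06783\\
11. E.Ferreiro, E.Iancu, K.Itakura and L.McLerran, hep-ph/0206241; T.Ikeda and L.McLerran, hep-ph/0410345\\
12. A.H.Mueller, Phys. Lett. {\bf B523} (2001) 243\\
13. J.Chen, T.Han and B.Tweedie, arXiv:1611.00788\\
14. T.Lappi and H.M\"antysaari, Eur. Phys. J. {\bf C73} (2013) 2307\\
15. S.Caron-Huot, arXiv:1309.6521
\end{document}
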